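\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}\def\D{\mathbb D}\def\X{\mathbb X}
\def\sF{\mathscr F}\def\sL{\mathscr L}\def\sP{\mathscr P}\def\sB{\mathscr B}\def\sC{\mathscr C}\def\cK{\mathcal K}
\def\d{\mathrm d}\def\e{\mathrm e}\def\si{\sigma}\def\ga{\gamma}\def\Ga{\Gamma}\def\La{\Lambda}
\def\ve{\varepsilon}\def\vp{\varphi}\def\vr{\varrho}\def\na{\nabla}\def\<{\langle}\def\>{\rangle}
\def\Ent{\mathrm{Ent}}\def\tr{\mathrm{tr}}

\title{\bf Bismut formula for SDEs with distribution dependent fractional noise}
\author{Claude}
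\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider distribution dependent SDEs driven by a fractional Brownian motion whose coefficient depends on the law of the solution.
For every Hurst parameter $H\in(0,1)$ we prove well-posedness, an entropy-cost inequality and a Bismut formula for the Lions derivative.
The formula needs only bounded continuous first derivatives of the coefficients, and no time regularity of the drift.
Degenerate equations satisfying the Kalman rank condition are included, and the short time rates are optimal for every equation in the class.
An example shows that for $H>1/2$ uniform invertibility of the noise coefficient alone does not imply differentiability.
\end{abstract}

\section{Introduction}

Distribution dependent (McKean--Vlasov) SDEs describe a typical particle in a large system with mean-field interaction \cite{Sz}.
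Their laws depend nonlinearly on the initial distribution, and the Lions derivative ($L$-derivative) measures this dependence.
A Bismut formula \cite{Bi,EL} represents such a derivative without differentiating the test function.
For Brownian noise, Ren and Wang \cite{RW} proved a formula of this kind when the noise is distribution free.
Huang and Wang \cite{HW} treated distribution dependent noise by splitting off an independent Brownian motion with constant coefficient.

The fractional case was studied by Fan, Huang, Suo and Yuan \cite{FHSY}. For $H>1/2$ they solved the equation with a noise coefficient $\si(t,\mu)$, but their Bismut formula is for $\si=\si(t)$.
It also requires H\"older continuity of $\na b$ and $D^Lb$ in all variables, and bounded derivatives of $D^Lb$, where $b$ is the drift.
The splitting of \cite{HW} is not available for fractional noise.
Fan, Huang and Ling \cite{FHL} therefore assumed from the outset two independent fractional noises, one of which has an invertible, distribution free coefficient.
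Chen and Zhang \cite{CZ} recently dispensed with the derivatives of $D^Lb$, in a model with Markovian switching.
They keep the H\"older conditions and take the noise distribution free, and they explain why the existing methods do not reach $\si(t,\mu)$.
For $H<1/2$ there is a rich theory with irregular drifts \cite{GG,GHM}, but we know of no well-posedness result covering this whole range when the noise coefficient depends on the law.

We study the following equation on $\R^d$:
\begin{equation}\label{eq}
\d X_t=\{AX_t+Qb(t,X_t,\sL_{X_t})\}\d t+Q\si(t,\sL_{X_t})\d B^H_t,\qquad t\in[0,T].
\end{equation}
Here $\sL_{X_t}$ is the law of $X_t$, $B^H$ is an $m$-dimensional fractional Brownian motion with $H\in(0,1)$, and $b$ and $\si$ are measurable with values in $\R^l$ and $\R^{l\times m}$.
The matrices $A\in\R^{d\times d}$ and $Q\in\R^{d\times l}$ satisfy the Kalman condition
\begin{equation}\label{kal}
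\mathrm{Rank}[Q,AQ,\dots,A^kQ]=d,
\end{equation}
and $k\ge0$ is the least such integer. The non-degenerate equation is the case $A=0$, $Q=\mathrm{Id}$, $k=0$.
Let $\sP_2$ be the set of probability measures on $\R^d$ with $\|\mu\|_2:=\mu(|\cdot|^2)^{1/2}<\infty$, let $\W_2$ be the Wasserstein distance, and write $\si^{-1}=\si^*(\si\si^*)^{-1}$.
We use the following hypotheses, in which $K$ is a constant.
\begin{enumerate}
\item[(H1)] For all $t,x,y,\mu,\nu$, we have $|b(t,0,\delta_0)|+\|\si(t,\mu)\|+\|\si^{-1}(t,\mu)\|\le K$ and
\[|b(t,x,\mu)-b(t,y,\nu)|+\|\si(t,\mu)-\si(t,\nu)\|\le K(|x-y|+\W_2(\mu,\nu)).\]
\item[(H2)] If $H<1/2$, then $\si$ is $K$-Lipschitz in $t$.
If $H>1/2$, there is a uniformly continuous $R:[0,T]\times\sP_2\to\R^{m\times l}$ with $\|R\|\le K$ and $\<\si Ry,y\>\ge|y|^2$ for $y\in\R^l$.
\item[(H3)] For each $t$, the maps $(x,\xi)\mapsto b(t,x,\sL_\xi)$ and $\xi\mapsto\si(t,\sL_\xi)$ are continuously Fr\'echet differentiable in $x\in\R^d$ and $\xi\in L^2(\P;\R^d)$.
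\end{enumerate}
For $H>1/2$, (H2) holds if $\si$ is continuous in $t$ uniformly in $\mu$ (take $R=\si^{-1}$), or if $\si$ is uniformly positive definite and only measurable in $t$.

Our aim is a Bismut formula for \eqref{eq} under these hypotheses alone.
Write $P_t^*\mu$ for the law at time $t$ of the solution with initial law $\mu$, and $P_tf(\mu)=\int f\,\d P_t^*\mu$.
Under (H1) and (H2) we prove well-posedness (Theorem \ref{WP}) and
\[\Ent(P_t^*\nu|P_t^*\mu)\le Ct^{-2(H+k)}\W_2(\mu,\nu)^2\]
(Theorem \ref{ENT}). Our main result, Theorem \ref{MAIN}, adds (H3).
It states that $P_tf$ is $L$-differentiable for every bounded measurable $f$, gives the Bismut weight, and yields
\[\|D^LP_tf(\mu)\|_{L^2(\mu)}\le Ct^{-(H+k)}\big[P_tf^2(\mu)-(P_tf(\mu))^2\big]^{1/2}.\]
The constants are uniform on bounded subsets of $\sP_2$.
The exponent $H+k$ is optimal for every equation considered (Proposition \ref{OPT}), and (H2) cannot be dropped when $H>1/2$ (Proposition \ref{CEX}).

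There are three main ideas. First, the weight in \cite{FHSY} contains a fractional derivative of an expression involving $D^Lb$, which is the source of the extra regularity assumptions.
We use instead a sequence of prescribed controls on shrinking intervals, each correcting the error left by the previous one.
A single step is a Gramian control as in \cite{GW,WZ}, and the iteration is in the spirit of the Lebeau--Robbiano method \cite{LR}.
Second, the variation of $\si$ enters the linearized equation through Gaussian factors, which can be taken out of a divergence at the cost of explicit trace terms.
Third, for $H<1/2$ a Wiener integral is not controlled by the supremum norm of its integrand.
We replace it by an anticipating Gaussian process which is so controlled and has the same first order effect on the law.

Section 2 contains preliminaries. In Section 3 we study the equation with frozen distribution.
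Section 4 treats well-posedness and the entropy-cost inequality. Section 5 gives the Bismut formula and discusses its optimality.

\section{Preliminaries}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the norm of $L^p(\P)$. All constants may depend on $T,H,A,Q$ and $m$.

\subsection{Fractional Brownian motion and its Wiener space}

The components of $B^H$ are independent, with covariance $\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$.
There is a Brownian motion $W$ with $B^H_t=\int_0^tK_H(t,s)\d W_s$, and on each $[0,t]$ the two processes span the same Gaussian space \cite[Chapter 5]{Nu}.
Let $\sF_0$ be an atomless $\si$-field independent of $W$, and let $(\sF_t)$ be the completed filtration generated by $\sF_0$ and $W$.
Put $W(h)=\int_0^T\<h,\d W\>$. For a step function $\psi$ with Fourier transform $\hat\psi$,
\begin{equation}\label{spec}
\E\Big|\int\<\psi,\d B^H\>\Big|^2=c_H\int_\R|\hat\psi(\xi)|^2|\xi|^{1-2H}\d\xi .
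\end{equation}

\begin{lem}\label{CM}
(i) If $H\ge1/2$, then $\|\int\<\psi,\d B^H\>\|_2\le C\|\psi\|_{L^{1/H}}$.

(ii) Let $g\in L^1([0,T];\R^m)$, extended by zero, satisfy $[g]_H^2:=\int|\hat g(\xi)|^2|\xi|^{2H-1}\d\xi<\infty$.
There is a unique $\cK g\in L^2([0,T];\R^m)$ with $\E[B^H_tW(\cK g)]=\int_0^tg_r\d r$ for all $t$, and $\|\cK g\|_{L^2}\le C[g]_H$.
If $g$ vanishes on $[0,s]$, so does $\cK g$. If $H\le1/2$, then $[g]_H\le C\|g\|_{L^{1/(1-H)}}$.
\end{lem}

\begin{proof}
Assertion (i), due to \cite{MMV}, and the last assertion of (ii) are cases of the Hardy--Littlewood inequality \cite[Chapter V]{St}.
By \eqref{spec} and Plancherel's theorem, $\int\<\psi,\d B^H\>\mapsto\int\<\psi,g\>\d r$ has norm at most $C[g]_H$ on the Gaussian space. The Riesz theorem gives $\cK g$.
If $g=0$ on $[0,s]$, then $W(\cK g)$ is orthogonal to $(B^H_r)_{r\le s}$, hence to $(W_r)_{r\le s}$.
\end{proof}

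In the usual notation, $\cK g=K_H^{-1}(\int_0^\cdot g_r\d r)$. On matrices, $\cK$ acts column by column.

Call $\si:[0,T]\to\R^{l\times m}$ \emph{admissible} if it is bounded and measurable and, when $H<1/2$, absolutely continuous.
Then $N^\si_t:=\int_0^t\si_r\d B_r^H$ is a continuous Gaussian process. For $H<1/2$ it equals $\si_tB^H_t-\int_0^t\si'_rB^H_r\d r$. In all cases
\begin{equation}\label{shift}
\E[N^\si_tW(\cK g)]=\int_0^t\si_rg_r\d r .
\end{equation}

Let $\D$ be the Malliavin derivative with respect to $W$, with $\sF_0$-measurable variables treated as parameters, and let $\D_uG=\<\D G,u\>_{L^2}$.
Suppose that $G$ and $\|\D G\|_{L^2}$ are bounded, that $u$ is adapted with $\|u\|_{L^2}$ bounded, and that $Z=c+W(h)$ with $c,h$ deterministic.
The product rule and the duality with the It\^o integral \cite[Section 1.3]{Nu} give
\begin{equation}\label{dual}
\E[Z\,\D_uG]=\E\Big[G\Big(Z\int_0^T\<u_r,\d W_r\>-\<h,u\>_{L^2}\Big)\Big].
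\end{equation}
We also need a form of the classical Gaussian interpolation identity.

\begin{lem}\label{TR}
Let $N,N',\Ga$ be centered and jointly Gaussian in a separable Hilbert space $\X$, with
$\E[\<N',x\>\<N,y\>]=\E[\<N,x\>\<\Ga,y\>]$ for all $x,y\in\X$.
Then $\E[\Phi'(N)N']=\E[\Phi'(N)\Ga]$ for every Lipschitz $C^1$ function $\Phi$ on $\X$.
\end{lem}

\begin{proof}
Suppose first that $\X$ has finite dimension and $\Phi$ has a bounded continuous Hessian.
By Gaussian integration by parts and the symmetry of the Hessian, both sides equal $\sum_{i,j}\E[\partial_{ij}\Phi(N)]\,\E[N'_iN_j]$.
Mollification removes the condition on the Hessian. In general, apply this to $\Phi\circ\pi_n$, where the $\pi_n$ are finite rank orthogonal projections increasing to the identity, and use dominated convergence.
\end{proof}

\subsection{The Lions derivative}

A function $g$ on $\sP_2$ is \emph{$L$-differentiable} if its lift $\xi\mapsto g(\sL_\xi)$ is Fr\'echet differentiable on the $L^2$ space of an atomless probability space.
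The gradient at $\xi$ has the form $D^Lg(\mu)(\xi)$, where $\mu=\sL_\xi$ and $D^Lg(\mu)\in L^2(\mu;\R^d)$; see \cite{Ca,GT}.
In particular $\phi\mapsto g(\mu\circ(\mathrm{Id}+\phi)^{-1})$ is Fr\'echet differentiable at $0\in L^2(\mu;\R^d)$, which is the definition used in \cite{FHSY,RW}.
We write $D^L_\phi g(\mu)=\mu(\<D^Lg(\mu),\phi\>)$.

\begin{lem}\label{VEL}
Let $(X^\theta,v^\theta)_{\theta\in[\theta_0,\theta_1]}$ be jointly measurable, with $X^\theta$ continuous and $v^\theta$ bounded in $L^2(\P;\R^d)$.
Suppose that for $\vp\in C_c^\infty(\R^d)$ the function $\E\vp(X^\theta)$ is absolutely continuous with derivative $\E\<\na\vp(X^\theta),v^\theta\>$.
Put $\mu^\theta=\sL_{X^\theta}$. Then, for every $g$ with a Lipschitz $C^1$ lift,
\[\W_2(\mu^{\theta_0},\mu^{\theta_1})\le\int_{\theta_0}^{\theta_1}\|v^\theta\|_2\d\theta,\qquad
g(\mu^{\theta_1})-g(\mu^{\theta_0})=\int_{\theta_0}^{\theta_1}\E\<D^Lg(\mu^\theta)(X^\theta),v^\theta\>\d\theta .\]
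\end{lem}

\begin{proof}
The curve $\mu^\theta$ solves the continuity equation with the field $w_\theta(x)=\E(v^\theta|X^\theta=x)$, and $\int\mu^\theta(|w_\theta|^2)\d\theta<\infty$.
By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a process $Y$ with absolutely continuous paths such that $\sL_{Y_\theta}=\mu^\theta$ and $Y'_\theta=w_\theta(Y_\theta)$.
It is a Lipschitz curve in $L^2$ with $\|Y_\theta'\|_2\le\|v^\theta\|_2$. This gives the inequality, and the chain rule gives the identity.
\end{proof}

\subsection{Dilations associated with the Kalman condition}

We use the dilations familiar from Kolmogorov operators \cite{LP}.
Let $E_j$ be the range of $[Q,\dots,A^jQ]$, let $E_{-1}=\{0\}$, and let $\Pi_j$ be the orthogonal projection onto $E_j\ominus E_{j-1}$. For $\ell\in(0,T]$ set
\[\La_\ell=\sum_{j=0}^k\ell^{-j}\Pi_j,\qquad |z|_\ell=|\La_\ell z|,\qquad
A_\ell=\ell\La_\ell A\La_\ell^{-1}=\sum_{i\le j+1}\ell^{1+j-i}\Pi_iA\Pi_j .\]
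The last expression extends continuously to $A_0=\sum_j\Pi_{j+1}A\Pi_j$. Hence, for $|s|\le\ell$ and $c\ge1$,
\begin{equation}\label{dil}
\begin{gathered}
\La_\ell Q=Q,\qquad C^{-1}|z|\le|z|_\ell\le C\ell^{-k}|z|,\qquad |z|_{\ell/c}\le c^k|z|_\ell,\\
\ell|Az|_\ell+|\e^{sA}z|_\ell\le C|z|_\ell .
\end{gathered}
\end{equation}
The pair $(A_\ell,Q)$ satisfies \eqref{kal} for all $\ell\in[0,T]$. For $\ell>0$ this follows by similarity.
For $\ell=0$ it holds because $E_{j+1}=E_0+AE_j$, so that $\Pi_{j+1}A$ maps the range of $\Pi_j$ onto that of $\Pi_{j+1}$.
Fix $0\le\chi\in C_c^\infty((0,1))$ with integral one. By analyticity in $r$ and compactness in $\ell$, there is $c>0$ such that
\begin{equation}\label{gram}
\int_0^1\chi(r)|Q^*\e^{-rA_\ell^*}z|^2\d r\ge c|z|^2,\qquad \ell\in[0,T],\ z\in\R^d .
\end{equation}

\section{The equation with frozen distribution}

In this section $X_0\in L^2(\sF_0)$ and
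\begin{equation}\label{fr}
\d X_t=\{AX_t+Qb_t(X_t)\}\d t+Q\si_t\d B^H_t .
\end{equation}
We write $(b,\si)\in\sC_L$ if the following conditions hold:
\begin{itemize}
\item $b$ is measurable and $L$-Lipschitz in $x$, and $b_\cdot(0)$ is bounded;
\item $\si$ is admissible and $\|\si\|,\|\si^{-1}\|\le L$;
\item when $H>1/2$, there is a measurable $s\mapsto R_s$ with $\|R_s\|\le L$ and $\<\si_rR_sy,y\>\ge|y|^2$ whenever $0\le r-s\le1/L$.
\end{itemize}
We write $(b,\si)\in\sC'_L$ if in addition $\|\si'_t\|\le Lt^{H-1}$ when $H<1/2$. Constants in this section depend on $(b,\si)$ only through $L$.

\subsection{An integration by parts formula}

Let $(b,\si)\in\sC_L$ with each $b_s$ of class $C^1$, and fix $t\in(0,T]$.
Put $N=N^\si$ and $\beta_s=\na b_s(X_s)$, and let $\partial_rJ_{r,s}=(A+Q\beta_r)J_{r,s}$, $J_{s,s}=\mathrm{Id}$.
Let $V=V(\eta,F,\ga)$ be the pathwise solution of
\begin{equation}\label{V}
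V_s=\eta+\int_0^s\{(A+Q\beta_r)V_r+QF_r\}\d r+Q\ga_s,\qquad s\le t .
\end{equation}
The path $\ga$ need only be integrable, with a specified value at $t$. By Gronwall's lemma,
\begin{equation}\label{Vb}
|V_t|\le C\Big(|\eta|+|\ga_t|+\int_0^t(|F_r|+|\ga_r|)\d r\Big).
\end{equation}
Solving \eqref{fr} pathwise gives $X_t=\Psi(N)$, where $\Psi$ is a Lipschitz map on $\X=L^2([0,t],\d s+\delta_t;\R^l)$ depending on $X_0$. Its directional derivative is
\[\Psi'(N)\ga=V_t(0,0,\ga)=Q\ga_t+\int_0^tJ_{t,s}(A+Q\beta_s)Q\ga_s\d s .\]
By dominated convergence $\Psi'$ is continuous, so $\Psi$ is $C^1$. Thus $X_t$ has a bounded Malliavin derivative, and \eqref{shift} yields
\begin{equation}\label{DX}
\D_{\cK g}X_t=\int_0^tJ_{t,r}Q\si_rg_r\d r .
\end{equation}

\begin{prp}\label{CTRL}
There are adapted $\R^{m\times d}$-valued processes $U^s$, $s\in[0,t)$, vanishing outside $[s,t]$ and measurable in $(s,t)$, such that almost surely
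\begin{equation}\label{U}
\D_{U^sz}X_t=J_{t,s}z,\qquad \|U^sz\|_{L^2}\le C(t-s)^{-H}|z|_{t-s},\qquad z\in\R^d .
\end{equation}
\end{prp}

\begin{proof}
\emph{Step 1. One interval.} Let $I=[s,s+\ell]\subset[0,t]$ with $\ell\le1/L$.
For $r\in I$ put $\rho_r=\si_r^{-1}$ if $H\le1/2$, and $\rho_r=R_s$ if $H>1/2$. Define the deterministic matrices
\begin{gather*}
G_I=\int_0^1\chi(r)\e^{-rA_\ell}Q(\si\rho)_{s+\ell r}Q^*\e^{-rA_\ell^*}\d r,\\
g_I(s+\ell r)=\ell^{-1}\chi(r)\rho_{s+\ell r}Q^*\e^{-rA_\ell^*}G_I^{-1}\La_\ell,\qquad r\in[0,1],
\end{gather*}
with $g_I=0$ outside $I$. By \eqref{gram}, $\<G_Iz,z\>\ge c|z|^2$, so $\|G_I^{-1}\|\le1/c$. We claim that
\begin{equation}\label{cost}
\|\cK g_Iz\|_{L^2}\le C\ell^{-H}|z|_\ell .
\end{equation}
For $H\le1/2$ this follows from $|g_Iz|\le C\ell^{-1}|z|_\ell$ and Lemma \ref{CM}.
For $H>1/2$ we have $g_Iz=\ell^{-1}\phi((\cdot-s)/\ell)$, with $\phi$ supported in $(0,1)$ and $\|\phi\|_{C^1}\le C|z|_\ell$.
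Then $[g_Iz]_H=\ell^{-H}[\phi]_H\le C\ell^{-H}|z|_\ell$.

Since $\e^{-\ell rA}Q=\La_\ell^{-1}\e^{-rA_\ell}Q$, we have $\int_I\e^{(s-r)A}Q\si_rg_I(r)\d r=\mathrm{Id}$.
So the $\sF_{s+\ell}$-measurable matrix
\[S_I=J_{s+\ell,s}-\int_IJ_{s+\ell,r}Q\si_rg_I(r)\d r\]
vanishes when $\beta=0$. In general, the propagator $\La_\ell J_{s+\ell r,s+\ell r'}\La_\ell^{-1}$ has generator $A_\ell+\ell Q\beta_{s+\ell r}\La_\ell^{-1}$.
It therefore differs from $\e^{(r-r')A_\ell}$ by at most $C\ell$. As $\|\ell g_I\La_\ell^{-1}\|\le C$, we get
\begin{equation}\label{err}
|S_Iz|_\ell\le C_1\ell|z|_\ell .
\end{equation}

\emph{Step 2. Iteration.} Let $\ell_0=\min\{(t-s)/2,\,1/L,\,2^{-k-2}/C_1\}$ and $\ell_n=2^{-n}\ell_0$.
Put $s_0=s$, $s_{n+1}=s_n+\ell_n$ and $I_n=[s_n,s_{n+1}]\subset[s,t]$. Define
\begin{equation}\label{Udef}
Z_0=\mathrm{Id},\qquad Z_{n+1}=S_{I_n}Z_n,\qquad U^s=1_{[0,t]}\sum_{n\ge0}(\cK g_{I_n})Z_n .
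\end{equation}
Each term is adapted, because $Z_n$ is $\sF_{s_n}$-measurable and $\cK g_{I_n}$ vanishes before $s_n$.
By \eqref{dil} and \eqref{err}, $|Z_nz|_{\ell_n}\le4^{-n}|z|_{\ell_0}$.
Together with \eqref{cost} and $2\le(t-s)/\ell_0\le C$, this proves convergence and the bound in \eqref{U}.
Finally $\D_rX_t=0$ for $r>t$, so \eqref{DX} gives the telescoping sum
\[\D_{U^sz}X_t=\sum_{n\ge0}(J_{t,s_n}Z_n-J_{t,s_{n+1}}Z_{n+1})z=J_{t,s}z.\qedhere\]
\end{proof}

Now let $\eta\in L^2(\sF_0)$ and let $F$ be bounded and adapted.
Let $\ga_s=c_s+\int_0^th_s(r)\d W_r$ for $s\le t$, with $c,h$ deterministic and measurable, and assume that
\[\{\ga\}_t:=t^{-H}\|\ga_t\|_2+t^{-1}\int_0^t(t-s)^{-H}\|\ga_s\|_2\d s<\infty .\]
The process $\ga$ may be anticipating. Put
\begin{gather*}
\bar\ga_s=Q\ga_s+\int_0^s\e^{(s-r)A}AQ\ga_r\d r,\qquad \alpha=\e^{-tA}\bar\ga_t,\\
\zeta_s=\bar\ga_s-\e^{sA}\alpha,\qquad Y^s=\int_s^t(U^s_r)^*\d W_r .
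\end{gather*}
The $d\times m$ matrices $\D_r\alpha$ and $\D_r\zeta_s$ are deterministic. Our weight is
\begin{equation}\label{M}
\begin{split}
M_t(\eta,F,\ga)={}&\<Y^0,\eta+\alpha\>+\int_0^t\<Y^s,Q(F_s+\beta_s\zeta_s)\>\d s\\
&-\int_0^t\tr(U^0_r\D_r\alpha)\d r-\int_0^t\!\!\int_s^t\tr(U^s_rQ\beta_s\D_r\zeta_s)\d r\d s .
\end{split}
\end{equation}

\begin{prp}\label{IBP}
For $f\in C_b^1(\R^d)$,
\begin{equation}\label{ibp}
\E\<\na f(X_t),V_t(\eta,F,\ga)\>=\E[f(X_t)M_t(\eta,F,\ga)].
\end{equation}
In particular the weight is centered. Moreover, for $p\ge2$,
\begin{equation}\label{Mb}
\|M_t(\eta,F,0)\|_p\le C\sqrt p\,t^{-H}\big(\big\||\eta|_t\big\|_p+t\|F\|_\infty\big),\qquad \|M_t(0,0,\ga)\|_p\le Cp\{\ga\}_t .
\end{equation}
\end{prp}

\begin{proof}
By conditioning on $\sF_0$ we may take $X_0$ and $\eta$ deterministic.
By \eqref{U}, $\|U^s\La_{t-s}^{-1}\|_{L^2}\le C(t-s)^{-H}$, and hence $\|\La_{t-s}^{-1}Y^s\|_p\le C\sqrt p\,(t-s)^{-H}$. By \eqref{dil},
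\[\big\||\alpha|_t\big\|_2\le Ct^H\{\ga\}_t,\qquad \|\zeta_s\|_2\le C(\|\ga_s\|_2+t^H\{\ga\}_t).\]
These variables are Gaussian, so their $L^p$ norms are at most $C\sqrt p$ times their $L^2$ norms.
Since $\La_{t-s}Q=Q$ and $(t-s)^{-H}$ is integrable, \eqref{Mb} follows from the Minkowski and Cauchy--Schwarz inequalities.

We have $\zeta_s=-\alpha+\int_0^sA\zeta_r\d r+Q\ga_s$ and $\zeta_t=0$. Variation of constants for $V-\zeta$ gives
\[V_t=J_{t,0}(\eta+\alpha)+\int_0^tJ_{t,s}Q(F_s+\beta_s\zeta_s)\d s .\]
Let $\xi$ be a bounded $\sF_s$-measurable vector and $Z=c+W(h)$. Then $U^s\xi$ is adapted, so \eqref{dual} and \eqref{U} give
\[\E[Z\<\na f(X_t),J_{t,s}\xi\>]=\E\big[f(X_t)\big(Z\<Y^s,\xi\>-\<h,U^s\xi\>_{L^2}\big)\big].\]
Apply this with $(Z,\xi)=(\eta^j+\alpha^j,e_j)$ at time $0$, and with $(1,QF_s)$ and $(\zeta_s^j,Q\beta_se_j)$ at time $s$.
Summing over $j$ and integrating in $s$ proves \eqref{ibp}.
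\end{proof}

\subsection{Variation of the coefficients}

For $H<1/2$ let $\kappa(x)=H\,\mathrm{sgn}(x)|x|^{2H-1}$. From $N_s=\si_sB^H_s-\int_0^s\si'_uB_u^H\d u$ we obtain
\begin{equation}\label{q}
\begin{gathered}
q_s(r):=\partial_r\E[N_s(B^H_r)^*]=\si_s\kappa(s-r)+\bar q_s(r),\\
\bar q_s(r):=\si_0\kappa(r)-\int_0^s\si'_u\kappa(u-r)\d u .
\end{gathered}
\end{equation}
Consequently, for admissible $a$,
\begin{equation}\label{cov}
\E[N^a_{s'}N_s^*]=\int_0^{s'}a_rq_s(r)^*\d r .
\end{equation}
Splitting at $r/2$ and $2r$ shows that $\int_0^Tu^{H-1}|u-r|^{2H-1}\d u\le Cr^{2H-1}$. So in the class $\sC'_L$,
\begin{equation}\label{qb}
\|q_s(r)\|\le C(r^{2H-1}+|s-r|^{2H-1}).
\end{equation}
In particular $\|N_s\|_2\le Cs^H$. For $H\ge1/2$ the last bound follows from Lemma \ref{CM}.

For $(b,\si)\in\sC_L'$, bounded measurable $a:[0,T]\to\R^{l\times m}$ and $s\le t$, define
\begin{equation}\label{Ga}
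\Ga^t_s(a)=\begin{cases}\displaystyle\int_0^sa_r\d B^H_r,&H\ge1/2,\\[3mm]
\displaystyle\int_0^t\big[\cK(\si^{-1}aq_s^*)\big]_r^*\,\d W_r,&H<1/2.\end{cases}
\end{equation}

\begin{lem}\label{GAM}
Let $(b,\si)\in\sC'_L$. Then
\begin{equation}\label{Gb}
\sup_{s\le t}\|\Ga^t_s(a)\|_2\le Ct^{H/2}\|a\|_{L^{2/H}[0,t]},\qquad \{\Ga^t(a)\}_t\le C\|a\|_\infty .
\end{equation}
If $a$ is admissible and each $b_s$ is $C^1$, then for $f\in C_b^1(\R^d)$,
\[\E\<\na f(X_t),V_t(0,0,N^a)\>=\E\<\na f(X_t),V_t(0,0,\Ga^t(a))\>.\]
\end{lem}

\begin{proof}
The second bound in \eqref{Gb} follows from the first. For $H\ge1/2$ it suffices to use Lemma \ref{CM}(i) and H\"older's inequality.
Let $H<1/2$ and $1/p_*=1-3H/2$. Since $(1-2H)p_*<1$, \eqref{qb} gives $\|q_s\|_{L^{p_*}[0,t]}\le Ct^{H/2}$.
By Lemma \ref{CM}(ii) we may replace $a$ by $a1_{[0,t]}$ in \eqref{Ga}, and
\begin{equation}\label{hold}
\|\Ga^t_s(a)\|_2\le C\|\si^{-1}aq_s^*\|_{L^{1/(1-H)}[0,t]}\le C\|a\|_{L^{2/H}[0,t]}\|q_s\|_{L^{p_*}[0,t]} .
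\end{equation}
This proves \eqref{Gb}. By \eqref{shift} and \eqref{cov}, $\E[N_{s'}\Ga^t_s(a)^*]=\E[N^a_{s'}N_s^*]$ for $s,s'\le t$.
Now condition on $\sF_0$ and apply Lemma \ref{TR} to $\Phi=f\circ\Psi$.
\end{proof}

Consider two equations of the form \eqref{fr}, with data $(X^i_0,b^i,\si^i)$, $i=0,1$.
Put $\eta=X^1_0-X^0_0$, $F=b^1-b^0$ and $a=\si^1-\si^0$, and assume that $F$ is bounded.
For $\theta\in[0,1]$, a superscript $\theta$ refers to the equation with data $(X_0^0+\theta\eta,b^0+\theta F,\si^0+\theta a)$.
We call the two equations \emph{$L$-joined} if $(b^\theta,\si^\theta)\in\sC'_L$ for all $\theta$.
If they are $L$-joined and the drifts are $C^1$ in $x$, then $\partial_\theta X^\theta_t=V^\theta_t(\eta,F(X^\theta),N^a)$.
So Lemma \ref{GAM} and Proposition \ref{IBP} give, for $f\in C_b^1(\R^d)$,
\begin{equation}\label{int}
\frac{\d}{\d\theta}\E f(X^\theta_t)=\E\<\na f(X^\theta_t),v^\theta_t\>=\E[f(X^\theta_t)M^\theta],
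\end{equation}
where $v^\theta_t$ and $M^\theta$ are the values of $V^\theta_t$ and $M^\theta_t$ at $(\eta,F(X^\theta),\Ga^{\theta,t}(a))$.

\begin{lem}\label{COMP}
(i) If $(b^i,\si^i)\in\sC'_L$ for $i=0,1$, then
\[\W_2(\sL_{X^0_t},\sL_{X^1_t})\le C\Big(\|\eta\|_2+\int_0^t\|F_s\|_\infty\d s+\|a\|_{L^{2/H}[0,t]}\Big).\]
(ii) Suppose that the equations are $L$-joined and the initial values are deterministic.
There is $\vartheta=\vartheta(L)\in(0,1)$ such that, for $f\in C^1_b(\R^d)$ with $\inf f>0$,
\[\vartheta^{-1}\log\E f^\vartheta(X^1_t)\le\log\E f(X^0_t)+C\Xi,\qquad \Xi:=t^{-2H}(|\eta|_t+t\|F\|_\infty)^2+\|a\|_\infty^2 .\]
\end{lem}

\begin{proof}
By mollification we may assume that the drifts are $C^1$ in $x$.

(i) The assertion follows directly from Gronwall's lemma whenever
\begin{equation}\label{syn}
\sup_{s\le t}\|N^a_s\|_2\le C\|a\|_{L^{2/H}[0,t]} .
\end{equation}
This covers $H\ge1/2$. Let $H<1/2$, and take the $\si^i$ constant after time $t$.
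If $\|a\|_\infty\le1/(2L)$, the equations are $2L$-joined, and we conclude by \eqref{int}, Lemma \ref{VEL}, \eqref{Vb} and \eqref{Gb}.
Otherwise, since $a$ is $H$-H\"older with constant $2L/H$, we have $\|a\|\ge1/(4L)$ on a subinterval of $[0,t]$ of length $ct$.
Then $\|a\|_{L^{2/H}[0,t]}\ge c't^{H/2}$, while $\|N^a_s\|_2\le Ct^H$. So \eqref{syn} holds again.

(ii) We follow the passage from derivative formulas to Harnack inequalities in \cite{ATW}.
By \eqref{Mb} and \eqref{Gb}, $M^\theta$ is the sum of a centered sub-Gaussian variable of norm at most $C\sqrt\Xi$ and a centered sub-exponential variable of norm at most $C\|a\|_\infty$.
As $\|a\|_\infty\le2L$, there is $\lambda=\lambda(L)>0$ with $\log\E\e^{\lambda M^\theta}\le C\Xi$.
Let $p=\e^{-\theta/\lambda}$ and $G=f^p(X^\theta_t)$. By \eqref{int} and Young's inequality,
\[\frac{\d}{\d\theta}\frac{\log\E G}{p}=\frac{\E[G\lambda M^\theta]-\E[G\log(G/\E G)]}{\lambda p\,\E G}\le\frac{\log\E\e^{\lambda M^\theta}}{\lambda p}\le C\Xi .\]
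Integrate over $[0,1]$ and take $\vartheta=\e^{-1/\lambda}$.
\end{proof}

\subsection{Time regularity of the law for $H<1/2$}

We say that a curve $(\nu_t)$ in $\sP_2$ has \emph{speed at most} $\omega\in L^1[0,T]$ if $\W_2(\nu_s,\nu_t)\le\int_s^t\omega_r\d r$ for all $s\le t$.
The paths of $X$ only give $H$-H\"older continuity of its law. For $H\le1/4$ this would not suffice to define the stochastic integral in \eqref{eq}. The next lemma gives more.

\begin{lem}\label{TIME}
Let $H<1/2$ and $(b,\si)\in\sC_L$, and suppose $|b_t(0)|\le\lambda_t$ with $\lambda$ nondecreasing. Then $(\sL_{X_t})$ has speed at most
\begin{equation}\label{speed}
C\Big(\|X_0\|_2+\lambda_t+t^{H-1}+\int_0^t(t-u)^{H-1}\|\si'_u\|\d u\Big).
\end{equation}
\end{lem}

\begin{proof}
The assertion is stable under mollification of $b$ in $x$ and approximation of $\si$ in $W^{1,1}$. So we assume that $b_t$ and $\si$ are $C^1$.
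The process $Z=X-QN$ is absolutely continuous, with $Z_t'=AX_t+Qb_t(X_t)$.
Since $\|N_t\|_2\le C(1+\int_0^t\|\si'_u\|\d u)$, Gronwall's lemma bounds $\|Z'_t\|_2$ by \eqref{speed}.

For $t>\ve$ let $N^\ve_t=\ve^{-1}\int_{t-\ve}^tN_r\d r$, with time derivative $\dot N^\ve_t$, and let $X^\ve_t=Z_t+QN^\ve_t$.
For $\vp\in C_c^\infty(\R^d)$, Gaussian integration by parts in the components of $\dot N^\ve_t$ gives, for a.e.\ $t$,
\begin{equation}\label{dt}
\frac{\d}{\d t}\E\vp(X^\ve_t)=\E\<\na\vp(X^\ve_t),Z'_t\>+\sum_{j=1}^l\E\<\na^2\vp(X^\ve_t)V_t(0,0,\ga^\ve e_j),Qe_j\>.
\end{equation}
Here, by \eqref{cov},
\begin{align*}
\ga^\ve_s&=\E[N_s(\dot N^\ve_t)^*]=\ve^{-1}\int_{t-\ve}^tq_s(r)\si_r^*\d r\qquad(s<t),\\
\ga^\ve_t&=\E[N^\ve_t(\dot N^\ve_t)^*]=\ve^{-2}\iint_{[t-\ve,t]^2}q_s(r)\si_r^*\,\d r\d s .
\end{align*}
The kernel $\kappa$ is odd, and $\si_s\si_r^*=\si_t\si_t^*+O(\ve)$ on $[t-\ve,t]^2$. So the singular term $\si_s\kappa(s-r)$ in \eqref{q} contributes $O(\ve^{2H})$ to $\ga^\ve_t$.
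The other term $\bar q_s(r)$ is jointly continuous for $r>0$. Therefore
\[\ga^\ve_t\to\ga_t:=\bar q_t(t)\si_t^*,\qquad \ga^\ve_s\to\ga_s:=q_s(t)\si_t^*\ \text{ in }L^1([0,t),\d s),\]
with bounds that are uniform for $t$ in compact subsets of $(0,T]$.
By \eqref{Vb} we may let $\ve\to0$ in the integrated form of \eqref{dt}.
Applying Proposition \ref{IBP} to $f=\<\na\vp,Qe_j\>$, we obtain
\[\frac{\d}{\d t}\E\vp(X_t)=\E\Big\<\na\vp(X_t),\ Z'_t+\sum_jM_t(0,0,\ga e_j)Qe_j\Big\>.\]
Put $\pi_t=t^{2H-1}+\int_0^t(t-u)^{2H-1}\|\si'_u\|\d u$.
By \eqref{q}, $\|\ga_t\|\le C\pi_t$ and $\|\ga_s\|\le C(\pi_t+(t-s)^{2H-1})$.
Hence $\{\ga e_j\}_t\le Ct^{-H}\pi_t$, which is bounded by \eqref{speed} because $t^{-H}\le(t-u)^{-H}$.
Now \eqref{Mb} and Lemma \ref{VEL} give the assertion on compact subintervals of $(0,T]$. It extends to $[0,T]$ by continuity.
\end{proof}

\section{Well-posedness and the entropy-cost inequality}

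From now on, constants may depend on $K$ and on the modulus of continuity of $R$.
We write $C_\vr$ for a constant that may also depend on a bound $\vr$ for $\|\mu\|_2$ and $\|\nu\|_2$, where $\mu,\nu$ are the initial laws.

\begin{defn}
A solution of \eqref{eq} is a continuous adapted process $X$ such that $\E\sup_t|X_t|^2<\infty$, the function $t\mapsto\si(t,\sL_{X_t})$ is admissible, and the integral form of \eqref{eq} holds almost surely.
\end{defn}

Under (H1), admissibility is automatic for $H\ge1/2$. For $H<1/2$ it gives the stochastic integral its meaning, and uniqueness is asserted in this class.

\begin{thm}\label{WP}
Assume (H1) and (H2). For every $X_0\in L^2(\sF_0)$, equation \eqref{eq} has a unique solution. Moreover,
\begin{equation}\label{stab}
\W_2(P_t^*\mu,P_t^*\nu)\le C_\vr\W_2(\mu,\nu),\qquad \W_2(P^*_s\mu,P_t^*\mu)\le C_\vr|t-s|^H .
\end{equation}
If $H<1/2$, the curve $(P_t^*\mu)$ has speed at most $C(1+\|\mu\|_2)t^{H-1}$.
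\end{thm}

\begin{proof}
Existence and uniqueness are proved in \cite[Theorem 3.1]{FHSY} for $H>1/2$, and are classical for $H=1/2$ (see \cite{Wa}).
In these cases \eqref{stab} follows from Lemma \ref{CM}(i) and Gronwall's lemma, and its first constant does not depend on $\vr$.
Let $H<1/2$ and $\mu=\sL_{X_0}$.

\emph{Step 1. An invariant set of curves.}
Let $(\nu_t)$ start at $\mu$ and have speed at most $\omega$.
Then $b_t=b(t,\cdot,\nu_t)$ and $\si_t=\si(t,\nu_t)$ form a pair in $\sC_K$, with
\[\|\si'_t\|\le K(1+\omega_t),\qquad |b_t(0)|\le K\Big(1+\|\mu\|_2+\int_0^t\omega_u\d u\Big).\]
Let $\Theta\nu$ be the curve of laws of the solution to \eqref{fr}. By Lemma \ref{TIME}, its speed is at most
\[(\mathcal T\omega)_t=C_0(1+\|\mu\|_2)t^{H-1}+C_0\int_0^t(t-u)^{H-1}\omega_u\d u,\]
where $C_0$ depends neither on $\omega$ nor on $\mu$.
The $n$-fold convolution of $t^{H-1}$ is $c_nt^{nH-1}$ with $c_n^{1/n}\to0$.
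So for every $\omega\in L^1$, the iterates $\mathcal T^n\omega$ converge in $L^1$ to the same fixed point $\omega^*$, and $\omega^*_t\le C(1+\|\mu\|_2)t^{H-1}$.

Let $\mathscr S$ be the set of curves starting at $\mu$ with speed at most $\omega^*$.
It is complete for the uniform distance, and $\Theta\mathscr S\subset\mathscr S$.
The curve of laws of any solution belongs to $\mathscr S$.
Indeed, by Lemma \ref{TIME} it has speed at most some $\omega\in L^1$. Being fixed by $\Theta$, it then has speed at most $\mathcal T^n\omega$ for every $n$.

\emph{Step 2. Contraction.}
The frozen coefficients along curves in $\mathscr S$ belong to $\sC'_L$ with $L=C(1+\|\mu\|_2)$. By Lemma \ref{COMP}(i),
\[\W_2((\Theta\nu)_t,(\Theta\tilde\nu)_t)^{2/H}\le C_\vr\int_0^t\W_2(\nu_s,\tilde\nu_s)^{2/H}\d s,\qquad \nu,\tilde\nu\in\mathscr S .\]
Thus some power of $\Theta$ is a contraction. Since \eqref{fr} is pathwise well-posed, existence and uniqueness follow.
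The speed bound implies the second estimate in \eqref{stab}.
The first follows from Lemma \ref{COMP}(i), with optimally coupled initial values, and Gronwall's lemma.
\end{proof}

Let $\W_{2,t}$ be the $L^2$-Wasserstein distance for the norm $|\cdot|_t$. By \eqref{dil}, $C^{-1}\W_2\le\W_{2,t}\le Ct^{-k}\W_2$.

\begin{thm}\label{ENT}
Assume (H1) and (H2). For $t\in(0,T]$ and $\|\mu\|_2,\|\nu\|_2\le\vr$,
\begin{equation}\label{ent}
\Ent(P_t^*\nu|P_t^*\mu)\le\frac{C_\vr}{t^{2H}}\W_{2,t}(\mu,\nu)^2\le\frac{C_\vr'}{t^{2(H+k)}}\W_2(\mu,\nu)^2 .
\end{equation}
The constants do not depend on $\vr$ if $\si$ is distribution free, or if $H>1/2$ and $R$ is distribution free.
\end{thm}

\begin{proof}
Let $(E_\mu)$ denote equation \eqref{fr} with $b_t=b(t,\cdot,P_t^*\mu)$ and $\si_t=\si(t,P_t^*\mu)$.

\emph{Step 1. Claim: there are $L$ and $\ve>0$, depending on $\vr$, such that $(E_\mu)$ and $(E_\nu)$ are $L$-joined whenever $\W_2(\mu,\nu)\le\ve$.}
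By \eqref{stab}, for small $\ve$ the two noise coefficients differ by at most $1/(2K)$. Hence $\|(\si^\theta)^{-1}\|\le2K$.
For $H<1/2$, the bound on $(\si^\theta)'$ follows from the speed estimate in Theorem \ref{WP}.
For $H>1/2$ take $R_s=2R(s,P_s^*\mu)$. If $\ve$ and $r-s$ are small, then by \eqref{stab} both $R(r,P_r^*\mu)$ and $R(r,P_r^*\nu)$ lie within $1/(2K)$ of $R_s/2$.
So $\<\si^\theta_rR_sy,y\>\ge|y|^2$ for $\theta=0,1$, and therefore for all $\theta$.

\emph{Step 2. Chaining.}
Divide a $\W_2$-geodesic from $\mu$ to $\nu$ into $n=\lceil2\vr/\ve\rceil$ equal parts, with endpoints $\mu^0,\dots,\mu^n$. Then $\|\mu^j\|_2\le\vr$.
For $x,y\in\R^d$ let $X^j$ solve $(E_{\mu^j})$ from $x+\frac jn(y-x)$.
Between consecutive equations, $\|F\|_\infty+\|a\|_\infty\le C_\vr\W_2(\mu,\nu)$.
Let $f\in C^1_b(\R^d)$ with $\inf f>0$. Apply Lemma \ref{COMP}(ii) to $f^{\vartheta^j}$ and the pair $X^j,X^{j+1}$, multiply by $\vartheta^{-j}$ and sum. With Jensen's inequality,
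\[\E\log f(X^n_t)\le\vartheta^{-n}\log\E f^{\vartheta^n}(X^n_t)\le\log\E f(X^0_t)+C_\vr t^{-2H}\big(|x-y|_t^2+\W_2(\mu,\nu)^2\big).\]
Integrate against an optimal coupling for $\W_{2,t}$ and use Jensen's inequality again. This gives
\[P_t\log f(\nu)\le\log P_tf(\mu)+C_\vr t^{-2H}\W_{2,t}(\mu,\nu)^2,\]
and the variational formula for the entropy yields \eqref{ent}.

In the two special cases, any two equations $(E_\mu)$ and $(E_\nu)$ are $L$-joined for one fixed $L$; for $H>1/2$ use $R_s=2R(s,\delta_0)$.
The first constant in \eqref{stab} is then independent of $\vr$, and we can take $n=1$.
\end{proof}

\begin{rem}
For $H>1/2$ and $k=0$, the entropy bound in \cite[Theorem 4.1]{FHL} assumes H\"older continuous derivatives of $b$ and is stated in $\W_p$ with $p>2$.
Theorem \ref{ENT} needs only a Lipschitz drift and uses $\W_2$.
By Pinsker's inequality it also gives $\|P_t^*\mu-P_t^*\nu\|_{\mathrm{var}}\le C_\vr t^{-H-k}\W_2(\mu,\nu)$.
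\end{rem}

\section{Bismut formula for the $L$-derivative}

\subsection{The linearized equation}

Assume (H1)--(H3). Let $X$ solve \eqref{eq} with $\sL_{X_0}=\mu$, and put $\mu_t=P_t^*\mu$.
The objects $V,M,\Ga$ of Section 3 now refer to $(E_\mu)$.
For a measurable process $v$ with $\sup_s\|v_s\|_2<\infty$, set
\[F[v]_s=\big(\E\<D^Lb(s,x,\cdot)(\mu_s)(X_s),v_s\>\big)\big|_{x=X_s},\qquad a[v]_s=\E\<D^L\si(s,\cdot)(\mu_s)(X_s),v_s\>,\]
componentwise. Both are bounded by $K\|v_s\|_2$. The process $F[v]$ is adapted and $a[v]$ is deterministic.
For $\eta\in L^2(\sF_0)$, the linearized equation is
\begin{equation}\label{lin}
v_t=V_t\big(\eta,F[v],\Ga^t(a[v])\big),\qquad t\in[0,T].
\end{equation}
When $H\ge1/2$ it reads
\[\d v_t=\{(A+Q\beta_t)v_t+QF[v]_t\}\d t+Qa[v]_t\d B^H_t,\qquad v_0=\eta .\]
Write \eqref{lin} as $v_t=J_{t,0}\eta+(\mathcal Av)_t$. By \eqref{Vb} and \eqref{Gb},
\begin{equation}\label{volt}
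\|(\mathcal Av)_t\|_2^{2/H}\le C_\vr\int_0^t\|v_s\|_2^{2/H}\d s .
\end{equation}
By Picard iteration, \eqref{lin} has a unique solution $v^\eta$. It is linear in $\eta$, and $\sup_t\|v_t^\eta\|_2\le C_\vr\|\eta\|_2$.

\subsection{Bismut formula: the general result}

\begin{thm}\label{MAIN}
Let $H\in(0,1)$ and assume \eqref{kal} and (H1)--(H3).
For every $t\in(0,T]$ and $f\in\sB_b(\R^d)$, the function $P_tf$ is $L$-differentiable on $\sP_2$, and
\begin{equation}\label{bis}
\E\<D^LP_tf(\mu)(X_0),\eta\>=\E[f(X_t)M^\eta_t],\qquad \eta\in L^2(\sF_0),
\end{equation}
where $M_t^\eta:=M_t\big(\eta,F[v^\eta],\Ga^t(a[v^\eta])\big)$ is given by \eqref{Udef}, \eqref{M} and \eqref{Ga}.
Moreover, for $\|\mu\|_2\le\vr$ and $\phi\in L^2(\mu;\R^d)$,
\begin{equation}\label{grad}
|D^L_\phi P_tf(\mu)|\le\frac{C_\vr}{t^H}\,\mu(|\phi|_t^2)^{1/2}\big[P_tf^2(\mu)-(P_tf(\mu))^2\big]^{1/2},
\end{equation}
where $|\phi|_t\le Ct^{-k}|\phi|$. The constant is independent of $\vr$ in the two cases listed in Theorem \ref{ENT}.
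\end{thm}

\begin{proof}
The weight $M^\eta_t$ is centered and linear in $\eta$. By \eqref{Mb}, \eqref{Gb} and \eqref{dil},
\begin{equation}\label{M2}
\|M^\eta_t\|_2\le C_\vr t^{-H}\big\||\eta|_t\big\|_2 .
\end{equation}
The constant depends on $\vr$ only through the class $\sC'_L$ containing $(E_\mu)$. So \eqref{grad} and the last assertion follow from \eqref{bis} with $\eta=\phi(X_0)$.
Let $\ve_n\downarrow0$, let $\eta_n\in L^2(\sF_0)$ with $\|\eta_n\|_2=1$, and put $\mu^n=\sL_{X_0+\ve_n\eta_n}$. It remains to show that
\begin{equation}\label{goal}
\Delta_n(f):=\ve_n^{-1}\big(P_tf(\mu^n)-P_tf(\mu)\big)-\E[f(X_t)M_t^{\eta_n}]\longrightarrow0 .
\end{equation}

By \eqref{stab}, the difference quotients
\[F^n_s(x)=\frac{b(s,x,P_s^*\mu^n)-b(s,x,\mu_s)}{\ve_n},\qquad a^n_s=\frac{\si(s,P_s^*\mu^n)-\si(s,\mu_s)}{\ve_n}\]
are uniformly bounded. For large $n$, $(E_\mu)$ and $(E_{\mu^n})$ are $L$-joined, with $L$ fixed, by Step 1 in the proof of Theorem \ref{ENT}.
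Let $X^{n,\theta}$ be the interpolating solutions, started from $X_0+\theta\ve_n\eta_n$.
At time $s$, the vector in \eqref{int} is $\ve_nv_s^{n,\theta}$, where
\[v^{n,\theta}_s=V_s^{n,\theta}\big(\eta_n,F^n(X^{n,\theta}),\Ga^{n,\theta,s}(a^n)\big).\]
We compare it with $\bar v^n_s=V_s(\eta_n,F^n(X),\Ga^s(a^n))$. Both are uniformly bounded in $L^2$.

\emph{Step 1. Claim: $\sup_{s,\theta}\|X^{n,\theta}_s-X_s\|_2\to0$, and $\|\Ga_r^{n,\theta,s}(a^n)-\Ga_r^s(a^n)\|_2\to0$ for fixed $\theta$ and $r\le s$.}
For $H\ge1/2$ the first assertion follows from Lemma \ref{CM}(i) and Gronwall's lemma, and the second difference is zero.
Let $H<1/2$. By \eqref{cov} and \eqref{qb}, $\|N^{n,\theta}_s-N_s\|_2^2\le C\ve_n$, and Gronwall's lemma again gives the first assertion.
Next, $\si^{n,\theta}\to\si$ uniformly, with derivatives dominated by $Lu^{H-1}$.
Approximation by step functions shows that $\int(\si^{n,\theta}-\si)'_u\psi(u)\d u\to0$ whenever $\int u^{H-1}|\psi(u)|\d u<\infty$.
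By \eqref{q}, $q^{n,\theta}_r\to q_r$ almost everywhere, and hence in $L^{p_*}$ by \eqref{qb}.
Since also $(\si^{n,\theta})^{-1}\to\si^{-1}$ uniformly, the estimate used in \eqref{hold} gives the second assertion.

\emph{Step 2. Claim: $v^{n,\theta}_s-\bar v^n_s\to0$ weakly in $L^2$ for fixed $s,\theta$.}
By \eqref{int} and Lemma \ref{VEL},
\[F^n_s(x)=\int_0^1\E\<D^Lb(s,x,\cdot)(\sL_{X_s^{n,\theta}})(X_s^{n,\theta}),v^{n,\theta}_s\>\d\theta .\]
So (H3) and Step 1 imply that, whenever $x_n\to x$,
\begin{equation}\label{star}
F^n_s(x_n)-\int_0^1\E\<D^Lb(s,x,\cdot)(\mu_s)(X_s),v^{n,\theta}_s\>\d\theta\longrightarrow0 .
\end{equation}
In particular $F^n_s(x_n)-F^n_s(x)\to0$. Hence $F^n_s(X^{n,\theta}_s)-F^n_s(X_s)\to0$ in probability.
By (H3), also $\beta^{n,\theta}_s-\beta_s\to0$ in probability. Both differences are bounded, so they tend to zero in $L^2(\d s\otimes\P)$.

Now subtract the two equations \eqref{V} that define $v^{n,\theta}_s$ and $\bar v^n_s$.
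The initial values cancel. The additional forcing $(\beta^{n,\theta}_r-\beta_r)V_r$ tends to zero in $L^1(\d r\otimes\P)$ by the Cauchy--Schwarz inequality, since $V_r$ is bounded in $L^2$.
By \eqref{Vb} and Step 1, $\|v^{n,\theta}_s-\bar v^n_s\|_1\to0$. Boundedness in $L^2$ gives the claim.

\emph{Step 3. Claim: \eqref{goal} holds for $f\in C^1_b(\R^d)$.}
By \eqref{star} and Step 2, $F^n_s(X_s)-F[\bar v^n]_s\to0$ pointwise and boundedly. In the same way $a^n_s-a[\bar v^n]_s\to0$.
By \eqref{Vb} and \eqref{Gb},
\[\bar v^n-v^{\eta_n}=\mathcal A(\bar v^n-v^{\eta_n})+r^n,\qquad \sup_s\|r^n_s\|_2\to0 .\]
Then \eqref{volt} and Gronwall's lemma give $\|\bar v^n_t-v_t^{\eta_n}\|_2\to0$. Using \eqref{int} and Steps 1 and 2, we find
\[\frac{P_tf(\mu^n)-P_tf(\mu)}{\ve_n}=\int_0^1\E\<\na f(X^{n,\theta}_t),v^{n,\theta}_t\>\d\theta=\E\<\na f(X_t),v^{\eta_n}_t\>+o(1).\]
The claim follows from \eqref{lin} and Proposition \ref{IBP}.

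\emph{Step 4. Bounded measurable $f$.}
Let $h_n=\d P_t^*\mu^n/\d\mu_t$. The squared Hellinger distance is at most the entropy, so Theorem \ref{ENT} gives $\|\sqrt{h_n}-1\|_{L^2(\mu_t)}\le C\ve_n$. Here and below $C$ depends on $t$ and $\mu$.
Since $h_n-1=2(\sqrt{h_n}-1)+(\sqrt{h_n}-1)^2$, every bounded measurable $g$ satisfies
\[|P_tg(\mu^n)-P_tg(\mu)|\le C\ve_n\|g\|_{L^2(\mu_t)}+C\ve_n^2\|g\|_\infty .\]
With \eqref{M2} this gives $\limsup_n|\Delta_n(g)|\le C\|g\|_{L^2(\mu_t)}$.
Take $g=f-\tilde f$ with $\tilde f\in C_b^1(\R^d)$. Step 3 and the density of $C^1_b(\R^d)$ in $L^2(\mu_t)$ prove \eqref{goal}.
\end{proof}

\begin{rem}
We compare Theorem \ref{MAIN} with \cite{FHSY}, using the labels of its arXiv version.

(i) \emph{The non-degenerate case.} Condition (A1) there, together with invertibility and continuity of $\si(t)$, implies (H1)--(H3) for $H>1/2$.
So the H\"older conditions in (A2) and the second order condition (A3) are not needed.
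For distribution free $\si$ we have $a[v]=0$, and the weight is the It\^o integral
\[M^\eta_t=\int_0^t\Big\<U^0_r\eta+\int_0^rU^s_rQF[v^\eta]_s\d s,\ \d W_r\Big\>.\]

(ii) \emph{The degenerate case.} The system
\[\d X^{(1)}_t=(A^{(1)}X_t^{(1)}+BX_t^{(2)})\d t,\qquad \d X^{(2)}_t=b(t,X_t,\sL_{X_t})\d t+\si(t,\sL_{X_t})\d B^H_t\]
is \eqref{eq} with $A=\left(\begin{smallmatrix}A^{(1)}&B\\0&0\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}0\\ \mathrm{Id}\end{smallmatrix}\right)$.
If $j$ is the least integer for which $[B,A^{(1)}B,\dots,(A^{(1)})^jB]$ is surjective, then $k=j+1$.
The rate obtained in \cite{FHSY} for $\si=\si(t)$ is $t^{-(2j+1+H)}$, whereas \eqref{grad} gives $t^{-(j+1+H)}$.

(iii) We do not treat singular drifts, or noise coefficients that depend on $X_t$.
For $H<1/2$ some time regularity of $\si$ is needed to define the integral, but we do not claim that Lipschitz continuity is the weakest possible condition.
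\end{rem}

\subsection{Optimality}

\begin{prp}\label{OPT}
Assume (H1) and (H2). For all small $t$ there are $x\in\R^d$ with $|x|\le Ct^{H+k}$ and an indicator function $f$ such that $P_tf(\delta_x)-P_tf(\delta_0)\ge1/2$.
Hence the exponent $H+k$ cannot be lowered in the entropy estimate or, under (H3), in the gradient estimate.
\end{prp}

\begin{proof}
Since $k$ is minimal, the range of $\Pi_k$ contains a unit vector $z$. For $X_0=x$ with $|x|\le1$,
\[X_t-\e^{tA}x=\int_0^t\e^{(t-s)A}Qb(s,X_s,\sL_{X_s})\d s+QN_t+\int_0^t\e^{(t-s)A}AQN_s\d s,\]
where $\|N_s\|_2\le Cs^H$. By \eqref{dil}, $\big\||X_t-\e^{tA}x|_t\big\|_2\le C_2t^H$, and so $\|\<X_t-\e^{tA}x,z\>\|_2\le C_2t^{H+k}$.
Take $x=4C_2t^{H+k}\e^{-tA}z$, and let $f$ be the indicator of $\{\<\cdot,z\>>2C_2t^{H+k}\}$.
Chebyshev's inequality gives $P_tf(\delta_0)\le1/4$ and $P_tf(\delta_x)\ge3/4$.
The last assertion follows from Pinsker's inequality and the mean value theorem.
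\end{proof}

For $H=1/2$, hypothesis (H2) is empty. For $H>1/2$ the equation is well-posed under (H1) alone, so one may ask whether (H2) is needed there. It is.

\begin{prp}\label{CEX}
Let $H>1/2$, $d=l=m=1$, $A=0$, $Q=1$ and $T=1$.
There are $b$ and $\si=\si(t)\in\{-1,1\}$ satisfying (H1) and (H3), and $f\in C_b(\R)$, such that $P_1f$ is not $L$-differentiable at $\delta_0$.
\end{prp}

\begin{proof}
For $n\ge1$ let $t_n=1-2^{-n}$, $I_n=[t_n,t_{n+1})$, $\ell_n=2^{-n-1}$ and $\ve_n=8^{-n}$.
Put $\si=1$ outside $[1/2,1)$. On $I_n$, let $\si$ alternate between $1$ and $-1$ on equal subintervals so short that $\sup_{s\in I_n}\|N_s-N_{t_n}\|_2\le\ve_n^2$, where $N=N^\si$.
This is possible because the covariance kernel $|u-v|^{2H-2}$ is integrable and the alternating functions tend weakly to zero.
Then $\|N_1-N_s\|_2\le3\ve_n^2$ for $s\in I_n$, and $\|N_1\|_2\ge2^{-H}-3\ve_1^2>0$.

Choose a smooth $\psi:\R\to[0,1]$, supported in $(1/4,2)$ and equal to $1$ on $[1/2,3/2]$. With $\bar\mu$ the mean of $\mu$, set
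\[b(t,x,\mu)=\sum_{n\ge1}1_{I_n}(t)\,\ve_n\psi(\bar\mu/\ve_n)\sin(x/\ve_n).\]
Then (H1) and (H3) hold, and the solution started at $0$ is $N$.

Let $X$ start at $\ve_n$. Its drift vanishes before $I_n$. On $I_n$ its mean stays in $[\frac34\ve_n,\frac54\ve_n]$, so its drift is $\ve_n\sin(X_s/\ve_n)$. After $I_n$ the drift vanishes again.
With $G=1+N_1/\ve_n$ we therefore have
\[X_1/\ve_n=G+\int_{I_n}\sin(X_s/\ve_n)\d s,\qquad \sup_{s\in I_n}\|X_s/\ve_n-G\|_2\le\ell_n+3\ve_n\le3\ell_n .\]
The characteristic function of $N_1$ has Gaussian decay. Hence $\E\cos(N_1/\ve_n)=O(\ell_n^2)$, and Taylor's formula gives
\[\E\cos(X_1/\ve_n)=\E\cos G-\ell_n\E\sin^2G+O(\ell_n^2)=-\ell_n/2+O(\ell_n^2).\]
Thus $\ve_n^{-1}\|P_1^*\delta_{\ve_n}-P_1^*\delta_0\|_{\mathrm{var}}\to\infty$.
By the Banach--Steinhaus theorem, the sequence $\ve_n^{-1}(P_1f(\delta_{\ve_n})-P_1f(\delta_0))$ is unbounded for some $f\in C_b(\R)$.
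\end{proof}

\end{document}
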